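\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Dong--Li--Mason correspondence]{A short proof of the Dong--Li--Mason correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Li and Mason attached associative algebras $A_n(V)$ to a vertex operator algebra $V$ and set up a correspondence between $A_n(V)$-modules and admissible $V$-modules. We give a short self-contained proof of this correspondence. A completion of $V$ carries two commuting families of operators which agree on the vacuum, and this forces the Jacobi identity. The associativity of $A_n(V)$ and the properties of the functors $\Omega_n$ and $L_n$ follow, with no combinatorial identities.
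\end{abstract}

\maketitle

\section{Introduction}

Zhu's algebra $A(V)$ [Z] controls the top level of an admissible module $M=\bigoplus_{k\ge0}M(k)$ for a vertex operator algebra $V$. Dong, Li and Mason [DLM] extended it to algebras $A_n(V)=V/O_n(V)$ which act on $M(0),\dots,M(n)$. Their main theorem goes in the opposite direction. An $A_n(V)$-module $U$ is level $n$ of a universal admissible module $\bar M_n(U)$, and of a smallest quotient $L_n(U)$. The functor $L_n$ matches the simple $A_n(V)$-modules which do not factor through $A_{n-1}(V)$ with the simple admissible modules whose levels $0$ and $n$ are nonzero. The difficulty is to show that imposing the Jacobi identity does not collapse $U$. In [DLM] this takes a chain of residue calculations in an induced module. These calculations, and the separate proof that $A_n(V)$ is associative, rest on an appendix of binomial identities.

We obtain all of this from one construction. For each $u\in V$, a rational function $f$ with poles only at $0,1,\infty$ defines an operator $u[f]$ on $V$. After completing $V$ we may prescribe the expansions of $f$ at $\infty$ and at $0$ independently, and $u[f]$ splits into a part at $\infty$ and a part at $0$. Operators at different points commute, because the product of the corresponding functions is zero. The two families also agree on the vacuum. These two facts turn the splitting of $u[f]$ into the Jacobi identity in a few lines (Lemma \ref{jacE}). We get an admissible module $P_n$ with $P_n(n)=V/O_n(V)$, and the rest is formal.

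The closest earlier work is that of Li. In [L2] and [L3] he constructs induced modules from his regular representation, a space of functionals on $V$ with two commuting actions of $V$. That route takes as input the algebra $A_n(V)$ of [DLM] and the theorem of [L1] that both actions satisfy the Jacobi identity. It then deforms the actions by means of $L(1)$. Our completion plays the part of the dual of Li's space, and the spaces $P_n(m)$ appear in [L3]. They go back to the bimodules of Dong and Jiang [DJ], who imposed further relations which are now known to be redundant [XH], [Zy]. Gui and Zhang [GZ, Appendix B] derive the algebra $A_n(V)$ from the propagation of conformal blocks, and [EH] gives a short construction of $A_0(V)$. He [H] identifies $A_n(V)$ with a subquotient of the enveloping algebra of [FZ], but uses the functor $L_n$ of [DLM] to do so.

Several ideas here are borrowed. Approximating by rational functions at several punctures is familiar from [KL]. Deducing the associativity of $A(V)$ from commuting left and right multiplications goes back at least to [GG], and testing operators on the vacuum is the mechanism of Goddard's uniqueness theorem [G]. What we believe to be new is that the same mechanism gives the Jacobi identity of the induced module directly from the commutator formula. No result of the papers just mentioned is used in our proofs.

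Two points about the statements need mention. First, Barron, Vander Werf and Yang [BVY] showed that Theorems 4.2 and 4.9 of [DLM] each need an additional hypothesis. We prove the corrected statements, and Remark \ref{sharp} shows that the corrections are necessary. Second, as an application, [DLM] states that $V$ is rational if and only if every $A_n(V)$ is finite-dimensional and semisimple. We prove ``only if'' for all $V$. We prove ``if'' when the conformal vector lies in no proper ideal, as happens if the central charge is nonzero or if $V\ne\C\one$ is simple. The argument in [DLM] needs the same assumption, and we have not been able to remove it (Remark \ref{gap}). It plays no role in the main theorem.

The sections are arranged as follows. Section 2 introduces the operators $u[f]$. Section 3, the heart of the proof, constructs $P_n$. Section 4 deduces that $A_n(V)$ is an associative algebra acting on $\Omega_n(M)$. Section 5 proves the main theorem (Theorems \ref{univ}, \ref{Ln} and \ref{equiv}) and then treats rationality.

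For the elementary theory of vertex operator algebras over $\C$ and their weak modules see [FHL] and [LL]. Formulas involving $\wt v$ are written for homogeneous $v$ and extended linearly. On a weak module we put $o_k(v)=v_{\wt v-1-k}$ and $o(v)=o_0(v)$. An admissible module is a weak module $M=\bigoplus_{m\ge0}M(m)$ with $o_k(v)M(m)\subset M(m+k)$; we allow $M(0)=0$. It is simple if it is nonzero and has no nonzero proper graded submodule. We call $V$ rational if every admissible module is a direct sum of simple ones.

\section{The operators $u[f]$}

Fix a vertex operator algebra $(V,Y,\one,\omega)$ and put $T=L(-1)+L(0)$. For $n\ge0$, the subspace $O_n(V)$ of [DLM] is spanned by $TV$ and the vectors
$$u\circ_nv=\Res_zY(u,z)v\frac{(1+z)^{\wt u+n}}{z^{2n+2}},$$
and the product on $A_n(V)=V/O_n(V)$ is to be induced by
$$u*_nv=\sum_{i=0}^n\binom{-n-1}{i}\Res_zY(u,z)v\frac{(1+z)^{\wt u+n}}{z^{n+1+i}}.$$
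We also set $O_{-1}(V)=V$, so that $A_{-1}(V)=0$.

Put $x=1+z$, $R=\C[x,x^{-1},(x-1)^{-1}]$ and $\theta=x\frac{d}{dx}$. For $u\in V$ and $f\in R$ define
$$u[f]=\Res_zY(u,z)(1+z)^{\wt u-1}f(1+z)\in\End V,$$
where the rational function is expanded in $\C((z))$. Write the expansions of $f$ at $x=\infty$ and at $x=0$ as
$$\sum_kf_k^\infty x^{-k}\in\C((x^{-1})),\qquad\sum_kf_k^0x^{-k}\in\C((x)).$$
For $m,n\in\Z$ let $R_{m,n}$ consist of the $f$ which have order $>m$ at $\infty$ and order $>n$ at $0$. Thus $f_k^\infty=0$ for $k\le m$, and $f_k^0=0$ for $k\ge-n$. This space is stable under $\theta$. Write $R_n=R_{n,n}$, and set
$$O_{m,n}(V)=(T-m+n)V+\spa\{u[f]v\mid u,v\in V,\ f\in R_{m,n}\}.$$

For $N\ge0$ let
$$e_N=x^{N+1}\sum_{i=0}^N\binom{-N-1}{i}(x-1)^{-N-1-i},$$
so that $u*_nv=u[e_n]v$. The sum consists of the first $N+1$ terms of the expansion of $x^{-N-1}=(z+1)^{-N-1}$ in powers of $z^{-1}$. Hence
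\begin{equation}\label{eN}
e_N=1+O(x^{-N-1})\ \text{ at }\infty,\qquad e_N=O(x^{N+1})\ \text{ at }0.
\end{equation}
This is all we need to know about $e_N$.

\begin{lem}\label{basic}
Let $u,v\in V$, $f,g\in R$ and $k\in\Z$. Then

(i) $\big[u[f],v[g]\big]=\sum_{j\ge0}(u_jv)\big[\,g\cdot\binom{\theta+\wt u-1}{j}f\,\big]$.

(ii) $\big[T,u[f]\big]=(Tu)[f]=-u[\theta f]$.

(iii) $u[f]\one\equiv\big(\Res_{x=1}x^{k-1}f\big)\,u\pmod{(T-k)V}$.
\end{lem}

\pf By the commutator formula, the left side of (i) equals
$$\sum_{j\ge0}\Res_zY(u_jv,z)\,x^{\wt v-1}g\cdot\frac1{j!}\frac{d^j}{dx^j}\big(x^{\wt u-1}f\big).$$
Now use $\frac1{j!}\frac{d^j}{dx^j}=x^{-j}\binom\theta j$ and $\wt u_jv=\wt u+\wt v-j-1$.

Since $T=\omega[1]$, the first equality in (ii) is a case of (i). The second follows from $Y(L(-1)u,z)=\frac d{dz}Y(u,z)$ on integrating by parts.

Modulo $(T-k)V$ we have $L(-1)w\equiv(k-\wt w)w$ for homogeneous $w$. So $Y(u,z)\one=e^{zL(-1)}u\equiv(1+z)^{k-\wt u}u$, which gives (iii). \qed

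\begin{lem}\label{On}
For $n\ge0$ we have $O_{n,n}(V)=O_n(V)$.
\end{lem}

\pf The space $R_n$ has the basis $x^{n+1}(x-1)^{-2n-2-j}$, $j\ge0$. Let $h$ be its first member, so that $u\circ_nv=u[h]v$. As $\theta^jh\in R_n$ has a pole of order exactly $2n+2+j$ at $1$, the $\theta^jh$ also form a basis. By Lemma \ref{basic} (ii), $u[\theta^jh]v=((-T)^ju)\circ_nv$. \qed

\medskip
The Jacobi identity for a module takes the following form.

\begin{lem}\label{jac}
Let $M$ be a vector space with linear maps $o_k:V\to\End M$ $(k\in\Z)$ such that, for each $v$ and $w$, $o_k(v)w=0$ for $k\ll0$. The operators $v_{\wt v-1-k}=o_k(v)$ satisfy the Jacobi identity if and only if
\begin{equation}\label{J}
o_d(u[f]v)=\sum_kf_k^\infty\,o_k(u)o_{d-k}(v)-\sum_kf_k^0\,o_{d-k}(v)o_k(u)
\end{equation}
for all $u,v\in V$, $f\in R$ and $d\in\Z$.
\end{lem}

\pf The functions $f=x^{p-\wt u+1}(x-1)^t$ with $p,t\in\Z$ span $R$. For such an $f$ and $d=\wt u+\wt v-p-q-t-2$, equation (\ref{J}) reads
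\begin{equation}\label{B}
\sum_{i\ge0}\binom pi(u_{t+i}v)_{p+q-i}=\sum_{i\ge0}(-1)^i\binom ti\big(u_{p+t-i}v_{q+i}-(-1)^tv_{q+t-i}u_{p+i}\big).
\end{equation}
This is the component form of the Jacobi identity. \qed

\section{The module $P_n$}

Fix $n\ge0$ and set
$$P_n=\bigoplus_{m\in\Z}P_n(m),\qquad P_n(m)=V/O_{m,n}(V).$$
By Lemma \ref{On}, $P_n(n)=V/O_n(V)$. Let $\xi\in P_n(n)$ be the class of $\one$.

\begin{thm}\label{P}
We have $P_n(m)=0$ for $m<0$, and $P_n$ is an admissible $V$-module under
\begin{equation}\label{act}
o_k(u)\big(v+O_{m,n}(V)\big)=u[x^{-k}e_N]v+O_{m+k,n}(V)\qquad(N\gg0).
\end{equation}
Moreover, for all $v\in V$ and $d\in\Z$,
\begin{equation}\label{cyc}
o_d(v)\xi=v+O_{n+d,n}(V).
\end{equation}
\end{thm}

We first construct the action on a completion. For $N\ge0$ let $I_N$ be the span of the $u[f]v$ with $f\in R_N$, and put
$$\bar V=\varprojlim V/I_N,\qquad\bar R=\varprojlim R/R_N.$$
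Expansion at $\infty$ and at $0$ identifies $\bar R$ with $\C((x^{-1}))\times\C((x))$. Indeed, the $R_N$ are the preimages of the standard neighborhoods of zero in this product. The image of $R$ is dense because, by (\ref{eN}),
$$x^{-k}e_N\to(x^{-k},0),\qquad x^{-k}(1-e_N)\to(0,x^{-k})\qquad(N\to\infty).$$

Suppose that $f\in R$ has poles of order at most $s\ge0$ at $0$ and $\infty$. Lemma \ref{basic} (i) shows that $u[f]I_{N+s}\subset I_N$. So the class of $u[f]v$ modulo $I_N$ depends only on $f$ modulo $R_N$ and $v$ modulo $I_{N+s}$. Therefore $(f,v)\mapsto u[f]v$ extends to a continuous bilinear map $\bar R\times\bar V\to\bar V$, and parts (i) and (ii) of Lemma \ref{basic} remain true by continuity. Define operators on $\bar V$ by
$$\ell_k(u)=u[(x^{-k},0)],\qquad r_k(u)=-u[(0,x^{-k})].$$

Let $E_d$ be the quotient of $\bar V$ by the closure of $(T-d)\bar V$, and let $v\cl d\in E_d$ denote the image of $v\in V$. The space $E_d$ is Hausdorff and the $v\cl d$ are dense in it. Lemma \ref{basic} (ii) gives $(T-d-k)\ell_k(u)=\ell_k(u)(T-d)$, and likewise for $r_k(u)$. So both operators induce continuous maps $E_d\to E_{d+k}$.

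\begin{lem}\label{key}
For $u,v\in V$, $f\in R$ and $d,j,k\in\Z$ we have

(i) $\ell_k(u)r_j(v)=r_j(v)\ell_k(u)$,

(ii) $\ell_k(u)\one\cl0=r_k(u)\one\cl0=u\cl k$,

(iii) $\ell_k(u)v\cl j=r_j(v)u\cl k$,

(iv) $(u[f]v)\cl d=\sum_kf_k^\infty\,\ell_k(u)v\cl{d-k}-\sum_kf_k^0\,r_k(u)v\cl{d-k}$.
\end{lem}

\pf (i) The two factors of $\bar R$ are stable under $\theta$ and their product is zero. So the commutator in Lemma \ref{basic} (i) vanishes.

(ii) By (\ref{eN}) and the residue theorem, $\Res_{x=1}x^{-1}e_N=1$. So Lemma \ref{basic} (iii) gives $(u[x^{-k}e_N]\one)\cl k=u\cl k$ for all $N$, and in the limit $\ell_k(u)\one\cl0=u\cl k$. The difference $\ell_k(u)-r_k(u)=u[x^{-k}]$ involves only the $u_i$ with $i\ge0$, so it kills $\one$.

(iii) Apply (i) to $\one\cl0$ and use (ii).

(iv) In $\bar R$ we have $f=\sum_kf_k^\infty(x^{-k},0)+\sum_kf_k^0(0,x^{-k})$. \qed

\begin{lem}\label{jacE}
The operators $\ell_k(u)$ satisfy (\ref{J}) on each vector $w\cl j$, the sums being convergent series in $E_{d+j}$. Also $\ell_k(\one)w\cl j=\delta_{k,0}\,w\cl j$.
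\end{lem}

\pf Apply the continuous operator $r_j(w)$ to Lemma \ref{key} (iv). By parts (i) and (iii) of that lemma, the three kinds of terms become
\begin{align*}
r_j(w)(u[f]v)\cl d&=\ell_d(u[f]v)\,w\cl j,\\
r_j(w)\ell_k(u)v\cl{d-k}&=\ell_k(u)\ell_{d-k}(v)\,w\cl j,\\
r_j(w)r_k(u)v\cl{d-k}&=r_j(w)\ell_{d-k}(v)u\cl k=\ell_{d-k}(v)\ell_k(u)\,w\cl j.
\end{align*}
This is (\ref{J}). Finally $\ell_k(\one)w\cl j=r_j(w)\one\cl k$, and $\one\cl k=0$ for $k\ne0$ because $(T-k)\one=-k\one$. \qed

\medskip
It remains to pass from the $E_d$ to $P_n$. The subspace $O_{n+d,n}(V)$ contains $(T-d)V$, and it contains $I_N$ for large $N$. So the quotient map of $V$ induces a continuous surjection from $E_d$ to the discrete space $P_n(n+d)$. Its kernel $K_d$ is open, and is therefore the closure of the image of $O_{n+d,n}(V)$.

\begin{lem}\label{ker}
The space $K_d$ is the closed span of the subspaces $r_j(v)E_{d-j}$ with $v\in V$ and $j<-n$.
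\end{lem}

\pf We have $r_j(v)=\lim v[x^{-j}(e_N-1)]$. If $j<-n$ then $x^{-j}(e_N-1)$ lies in $R_{n+d,n}$ for large $N$. Hence $r_j(v)w\cl{d-j}\in K_d$ for $w\in V$, and by density $r_j(v)E_{d-j}\subset K_d$. Conversely, for $f\in R_{n+d,n}$, Lemma \ref{key} (iii) and (iv) give
$$(u[f]v)\cl d=\sum_{k>n+d}f_k^\infty\,r_{d-k}(v)u\cl k-\sum_{k<-n}f_k^0\,r_k(u)v\cl{d-k},$$
and every $r$ on the right has index less than $-n$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{P}:} By Lemmas \ref{key} (i) and \ref{ker}, $\ell_k(u)K_d\subset K_{d+k}$. So $\ell_k(u)$ induces an operator $o_k(u)$ of degree $k$ on $P_n$. It is given by (\ref{act}), since $\ell_k(u)=\lim u[x^{-k}e_N]$. Lemma \ref{key} (ii) gives (\ref{cyc}). It also shows that $v\cl d=r_d(v)\one\cl0$ lies in $K_d$ when $d<-n$, so $P_n(m)=0$ for $m<0$. This implies the truncation condition. The vacuum axiom and the Jacobi identity hold by Lemmas \ref{jacE} and \ref{jac}. \qed

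\section{The associative algebra $A_n(V)$ and the functor $\Omega_n$}

For a weak module $M$ and $n\in\Z$ let
$$\Omega_n(M)=\{w\in M\mid o_k(v)w=0\text{ for all }v\in V,\ k<-n\}.$$
This is zero for $n<0$, since $o(\one)=1$. Homomorphisms preserve $\Omega_n$. If $M$ is admissible then $\Omega_n(M)$ is graded and contains $M(k)$ for $k\le n$. From now on $n\ge0$.

\begin{lem}\label{om}
Let $w\in\Omega_n(M)$. Then

(i) $o_d(a)w=0$ for all $a\in O_{n+d,n}(V)$.

(ii) $o_{d+k}(u[x^{-k}e_N]v)w=o_k(u)o_d(v)w$ if $N\ge\max(0,n+d,n+k)$.

(iii) The space $o(O_{n-1}(V))w$ is spanned by the vectors $o_n(u)o_{-n}(v)w$ with $u,v\in V$.
\end{lem}

\pf The $L(-1)$-derivative property gives $o_d((T-d)v)=0$. For $f\in R_{n+d,n}$, every term on the right of (\ref{J}) kills $w$. This proves (i). In the situation of (ii), the estimates (\ref{eN}) show that the only term of (\ref{J}) which can be nonzero on $w$ is $o_k(u)o_d(v)$, with coefficient $1$.

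For $n=0$, (iii) follows from (ii) and $o(\one)=1$. For $n>0$ and $f\in R_{n-1}$, (\ref{J}) gives
$$o(u[f]v)w=f_n^\infty\,o_n(u)o_{-n}(v)w-f_{-n}^0\,o_n(v)o_{-n}(u)w,$$
and the choice $f=x^{-n}e_{2n}\in R_{n-1}$ yields $o_n(u)o_{-n}(v)w$. Now use Lemma \ref{On}. \qed

\begin{prop}\label{rep}
For each $w\in\Omega_n(M)$ there is a unique $V$-homomorphism $\pi_w:P_n\to M$ with $\pi_w(\xi)=w$. The submodule generated by $w$ is $\sum_do_d(V)w$, and $o_d(V)w\subset\Omega_{n+d}(M)$.
\end{prop}

\pf By (\ref{cyc}), $\pi_w$ must send $v+O_{n+d,n}(V)$ to $o_d(v)w$. This rule is well defined by Lemma \ref{om} (i), and it is a homomorphism by Lemma \ref{om} (ii) and (\ref{act}). The other assertions follow because $o_d(V)w$ is the image of $P_n(n+d)\subset\Omega_{n+d}(P_n)$. \qed

\begin{thm}\label{alg}
(i) The subspace $O_n(V)$ is a two-sided ideal for $*_n$. The algebra $A_n(V)$ is associative, the class of $\one$ is its identity, and the class of $\omega$ is central.

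(ii) The map $v\mapsto o(v)$ makes $\Omega_n(M)$ an $A_n(V)$-module, functorially in the weak module $M$. The submodule $P_n(n)$ of $\Omega_n(P_n)$ is the left regular module.

(iii) The algebra $A_{n-1}(V)$ is a quotient of $A_n(V)$ via the identity map of $V$.
\end{thm}

\pf The operators $o(v)$ preserve $\Omega_n(M)$ by Proposition \ref{rep}. On this space $o(O_n(V))=0$ and $o(u*_nv)=o(u)o(v)$, by Lemma \ref{om} with $d=k=0$ and $N=n$. In particular $o:V\to\End P_n(n)$ is multiplicative. Its kernel is exactly $O_n(V)$, because $o(v)\xi=v+O_n(V)$. So $O_n(V)$ is an ideal, and $A_n(V)$ embeds in the associative algebra $\End P_n(n)$. Here $o(\one)=1$, and $o(\omega)=L(0)$ commutes with every $o(v)$. This proves (i) and (ii). For (iii) with $n>0$, note that $R_n\subset R_{n-1}$ and that $e_n-e_{n-1}\in R_{n-1}$ by (\ref{eN}). \qed

\begin{rem}
The anti-automorphism $\phi=e^{L(1)}(-1)^{L(0)}$ of [DLM, Theorem 2.3], which we do not need, is obtained in the same way. The graded dual of an admissible module is an admissible module on which $o_k(v)$ acts as the transpose of $o_{-k}(\phi v)$; this is [FHL, Theorem 5.2.1], whose proof applies to admissible modules. Apply Theorem \ref{alg} (ii) to the dual of $P_n$. Since $A_n(V)$ acts faithfully on $P_n(n)$, the involution $\phi$ preserves $O_n(V)$ and reverses products.
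\end{rem}

\section{The functor $L_n$}

Each $a\in A_n(V)=P_n(n)$ gives a degree-preserving endomorphism $\pi_a$ of $P_n$, which is right multiplication by $a$ on $P_n(n)$. Evaluation at $\xi$ shows that $\pi_a\pi_b=\pi_{b*_na}$. Thus $A_n(V)$ acts on $P_n$ from the right, commuting with $V$. For an $A_n(V)$-module $U$ define
$$\bar M_n(U)=P_n\otimes_{A_n(V)}U.$$
We say that $U$ factors through $A_{n-1}(V)$ if $O_{n-1}(V)$ acts on it as zero. The next three theorems correspond to Theorems 4.1, 4.2 and 4.9 of [DLM].

\begin{thm}\label{univ}
The module $\bar M_n(U)$ is admissible and is generated by $\bar M_n(U)(n)=U$. For any weak module $M$, every $A_n(V)$-homomorphism $\psi:U\to\Omega_n(M)$ extends uniquely to a $V$-homomorphism $\bar M_n(U)\to M$. If $U$ does not factor through $A_{n-1}(V)$, then $\bar M_n(U)(0)\ne0$.
\end{thm}

\pf The first sentence follows from Theorem \ref{P}, since $A_n(V)\otimes_{A_n(V)}U=U$. The extension of $\psi$ is $y\otimes w\mapsto\pi_{\psi(w)}(y)$. It is well defined because $\pi_{\psi(w)}\pi_a$ and $\pi_{\psi(aw)}$ agree on $\xi$. If $\bar M_n(U)(0)=0$ then $o_{-n}(V)U=0$, so $O_{n-1}(V)$ kills $U$ by Lemma \ref{om} (iii). \qed

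\medskip
Let $J$ be the largest graded submodule of $\bar M_n(U)$ with $J(n)=0$, and set
$$L_n(U)=\bar M_n(U)/J.$$
By Proposition \ref{rep}, a vector $w$ of degree $k$ generates a graded submodule whose degree $n$ part is $o_{n-k}(V)w$. So $w\in J$ if and only if $o_{n-k}(V)w=0$. It follows that $L_n$ is a functor commuting with direct sums, and that
\begin{equation}\label{nondeg}
o_{n-k}(V)w\ne0\quad\text{for all nonzero }w\in L_n(U)(k).
\end{equation}
The universal property and this description of $J$ show that $\bar M_n(U)$ and $L_n(U)$ are the modules so named in [DLM].

Let $U^\circ=\{w\in U\mid o(O_{n-1}(V))w=0\}$. This is the largest submodule of $U$ which factors through $A_{n-1}(V)$.

\begin{thm}\label{Ln}
Let $U$ be an $A_n(V)$-module and $L=L_n(U)$.

(i) The module $L$ is admissible and $L(n)=U$. We have $L(0)\ne0$ if and only if $U$ does not factor through $A_{n-1}(V)$.

(ii) The natural map $U\to\Omega_n(L)/\Omega_{n-1}(L)$ has kernel $U^\circ$, and it is an isomorphism if $U^\circ=0$.

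\noindent Thus $\Omega_n/\Omega_{n-1}\circ L_n$ is naturally isomorphic to the identity on the category of $A_n(V)$-modules with $U^\circ=0$.
\end{thm}

\pf Clearly $L$ is admissible and $L(n)=U$. For $w\in U$, Lemma \ref{om} (iii) and (\ref{nondeg}) give
$$w\in U^\circ\iff o_n(V)o_{-n}(V)w=0\iff o_{-n}(V)w=0\iff w\in\Omega_{n-1}(L).$$
This identifies the kernel in (ii). It also proves (i), since $L(0)$ is spanned by $o_{-n}(V)U$.

Now suppose that $U^\circ=0$, and let $w\in\Omega_n(L)$ have degree $k>n$. By Proposition \ref{rep},
$$o_{n-k}(V)w\subset U\cap\Omega_{2n-k}(L)\subset U\cap\Omega_{n-1}(L)=0.$$
So $w=0$ by (\ref{nondeg}). Hence $\Omega_n(L)=\bigoplus_{k\le n}L(k)$, and $U$ maps onto the quotient. \qed

\begin{lem}\label{simple}
(i) If $U$ is simple, then so is $L_n(U)$.

(ii) Let $M$ be a simple admissible module. If $M(n)\ne0$, then $M(n)$ is a simple $A_n(V)$-module and $M\cong L_n(M(n))$. If $M(0)\ne0$, then $\Omega_m(M)=\bigoplus_{k\le m}M(k)$ for all $m$.
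\end{lem}

\pf (i) A nonzero graded submodule of $L_n(U)$ meets $U$, so it contains $U$, which generates $L_n(U)$.

(ii) For nonzero $w\in M(k)$ we have $M(j)=o_{j-k}(V)w$ for all $j$, by Proposition \ref{rep}. The case $j=k=n$ shows that $M(n)$ is simple. The case $j=0$ shows that $w\notin\Omega_m(M)$ if $k>m$ and $M(0)\ne0$. Finally, if $M(n)\ne0$, the map $\bar M_n(M(n))\to M$ is graded, surjective, and bijective in degree $n$. So its kernel lies in $J$. The image of $J$ is a proper graded submodule, hence zero. \qed

\begin{thm}\label{equiv}
Let $\mathcal A_n$ be the category of direct sums of simple $A_n(V)$-modules which do not factor through $A_{n-1}(V)$. Let $\mathcal C_n$ be the category of direct sums of simple admissible modules $M$ with $M(0)\ne0$ and $M(n)\ne0$. Then $L_n$ and $\Omega_n/\Omega_{n-1}$ are mutually inverse equivalences between $\mathcal A_n$ and $\mathcal C_n$. In particular they induce inverse bijections on isomorphism classes of simple objects.
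\end{thm}

\pf By Lemma \ref{simple} and Theorem \ref{Ln} (i), $L_n$ maps $\mathcal A_n$ into $\mathcal C_n$ and reaches every object up to isomorphism. By Theorem \ref{Ln} (ii), $\Omega_n/\Omega_{n-1}$ is a left inverse. It remains to see that this left inverse is faithful. An object $M$ of $\mathcal C_n$ is generated by $M(0)=\Omega_0(M)$, so all $V$-homomorphisms in $\mathcal C_n$ preserve degrees. Such a homomorphism is determined by its restriction to $M(n)\cong\Omega_n(M)/\Omega_{n-1}(M)$, because $M(n)$ also generates $M$. \qed

\begin{rem}\label{sharp}
The conditions $U^\circ=0$ and $M(n)\ne0$ are the corrections made in [BVY], and the end of our proof of Theorem \ref{Ln} follows that paper. To see that the first is needed, take the Heisenberg vertex operator algebra $V$, with $n=1$ and $U=V_0\oplus V_1$. By Lemma \ref{simple}, $L_1(V_1)=V$, and $L_1(V_0)$ is $V$ with its grading shifted by one. So $U$ does not factor through $A_0(V)$. Yet $\Omega_1/\Omega_0(L_1(U))\cong V_1\oplus V_1$ is not isomorphic to $U$, as the action of $\omega$ shows. For the second, note that a simple Virasoro vertex operator algebra has $\Omega_1(V)/\Omega_0(V)=V_1=0$.
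\end{rem}

We end with the applications to rationality, Theorems 4.10 and 4.11 of [DLM].

\begin{thm}\label{rat}
If $V$ is rational, then every $A_n(V)$ is finite-dimensional and semisimple. The equivalence of Theorem \ref{equiv} then matches the finite-dimensional modules in $\mathcal A_n$ with the ordinary modules in $\mathcal C_n$.
\end{thm}

\pf The module $P_n$ is a direct sum of simple admissible modules. So the regular module $P_n(n)$ is completely reducible by Lemma \ref{simple}, and $A_n(V)$ is a finite product of matrix algebras over division algebras. Each of these division algebras has countable dimension and therefore equals $\C$: for $a\notin\C$, the elements $(a-\lambda)^{-1}$ with $\lambda\in\C$ would be linearly independent.

It follows from Lemma \ref{simple} that $\mathcal C_n$ has finitely many simple objects. Their levels are finite-dimensional, and the central element $\omega$ acts on each level as a scalar, so they are ordinary modules. Thus both classes in the last assertion consist of the finite direct sums of simple objects. \qed

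\begin{thm}\label{conv}
Suppose that $\omega$ lies in no proper ideal of $V$. If every $A_n(V)$ is semisimple, then $V$ is rational.
\end{thm}

\pf We first show that a simple admissible module $S$ is nonzero in all large degrees. Suppose that $S(k+1)=0$ and $0\ne w\in S(k)$. Then $L(-1)w=0$. From $[L(-1),v_i]=-iv_{i-1}$, descending induction gives $v_iw=0$ for all $v\in V$ and $i\ge0$ (compare [LL, Section 4.7]). In particular $\omega_1w=0$, so $\omega_1$ acts on $S(j)$ as $j-k$. Hence there is at most one such $k$. If $S$ vanishes in infinitely many degrees, such a $k$ exists and $S(j)=0$ for all $j>k$. Then $Y(\omega,z)w=0$. By (\ref{B}) with $p=0$, the set $\{v\mid Y(v,z)w=0\}$ is an ideal of $V$. It contains $\omega$ but not $\one$, a contradiction.

Next let $U$ be a simple $A_n(V)$-module. For large $m$ we have $L_n(U)(m)\ne0$, so $\bar M_n(U)(m)=J(m)\oplus U'$ for some nonzero $A_m(V)$-submodule $U'$. The submodule generated by $U'$ is not contained in $J$, so it meets $U$ and equals $\bar M_n(U)$. By Proposition \ref{rep} its degree $m$ part is $U'$. Hence $J(m)=0$ for all large $m$. A nonzero $J$ would have a simple admissible subquotient, contrary to the first paragraph. So $\bar M_n(U)=L_n(U)$ is simple.

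Finally, each level $M(n)$ of an admissible module $M$ is a sum of simple $A_n(V)$-modules. By Theorem \ref{univ} each of these generates a simple admissible submodule. So $M$ is a sum, and hence a direct sum, of simple admissible modules. \qed

\begin{rem}\label{gap}
The assumption on $\omega$ holds if the central charge $c$ is nonzero, since $L(2)\omega=\frac c2\one$. It also holds if $V$ is simple and $V\ne\C\one$, while $\C\one$ is clearly rational. The assumption is not stated in [DLM, Theorem 4.11]. The proof given there, whose plan we have followed, uses that every simple admissible module is nonzero in all large degrees. That property is equivalent to our assumption, because the quotient of $V$ by a maximal ideal containing $\omega$ is a simple module concentrated in one degree. We do not know whether Theorem \ref{conv} holds for the remaining algebras, which are non-simple and have $c=0$.
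\end{rem}

\end{document}
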